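# The Kostrikin–Strade–Benkart theorem for simple locally finite Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let L be a simple locally finite Lie algebra over any field of characteristic p ≥ 5, infinite-dimensional over its centroid, with (ad x)^{p−1} = 0 for some x ≠ 0. We prove that L is the Lie algebra attached to an involution-simple locally finite associative algebra if and only if L is nondegenerate. Previously this description was known for algebraically closed fields with p > 7, under the stronger hypothesis of local nondegeneracy. Over algebraically closed fields we also give a sharp eigenvalue criterion.

## 1. Introduction

An element x of a Lie algebra is a *sandwich* if (ad x)² = 0, and a *Jordan element* if (ad x)³ = 0. A Lie algebra is *nondegenerate* if it has no nonzero sandwich. For an associative algebra R with a linear involution ∗, let K = K(R) be the Lie algebra of skew elements and Z(R) the centre. We say that L is *of associative type* if

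L ≅ [K,K] / ([K,K] ∩ Z(R))

for some ∗-simple locally finite R.

### Previous results

The Kostrikin–Strade–Benkart theorem says that a finite-dimensional simple Lie algebra over an algebraically closed field of characteristic p > 5 is classical if it is nondegenerate and (ad x)^{p−1} = 0 for some x ≠ 0. Premet removed the last hypothesis and included p = 5; see [PS1].

For simple infinite-dimensional locally finite Lie algebras over an algebraically closed field of characteristic 0, associative type was characterised by Bahturin, Baranov and Zalesskii [BBZ], and through inner ideals by Baranov and Rowley [BR]. In positive characteristic the best results I know are due to Hennig [H], again over algebraically closed fields.

* If p > 7, then L is of associative type if and only if L is *locally nondegenerate* and (ad x)^{p−1} = 0 for some x ≠ 0. Locally nondegenerate means that every x₀ ≠ 0 begins a never-vanishing sequence x_{n+1} = [x_n,[x_n,s_n]] with all s_n in one finite set. This implies nondegeneracy.
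* If p > 3, every ad a is algebraic, and some non-nilpotent ad a has minimal polynomial of degree at most (p+1)/2, then L is of associative type.

### New results

**Theorem A.** Let L be a simple locally finite Lie algebra over an arbitrary field of characteristic p ≥ 5, infinite-dimensional over its centroid. Suppose that (ad x)^{p−1} = 0 for some x ≠ 0. Then L is of associative type if and only if L is nondegenerate.

**Theorem B.** Let L be a simple, infinite-dimensional, locally finite Lie algebra over an algebraically closed field of characteristic p ≥ 5. The following are equivalent.

1. L is nondegenerate and (ad x)^{p−1} = 0 for some x ≠ 0.
2. L ≅ [R,R]/([R,R] ∩ Z(R)) for a simple locally finite associative algebra R, or L ≅ [K(R),K(R)] for such an algebra with involution.

**Theorem C.** Let L be as in the first sentence of Theorem B. If some ad a has a nonzero eigenvalue and fewer than p distinct eigenvalues, then L is of associative type.

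Thus local nondegeneracy is replaced by nondegeneracy, the characteristics 5 and 7 are included, and the structure theorem holds over any field. In Hennig's second theorem, the algebraicity hypothesis is removed and (p+1)/2 becomes p−1. Section 8 shows that Theorems B and C are sharp.

The main new tool is one polynomial identity satisfied by the Jordan elements of all nonclassical simple Lie algebras (Proposition 2). It forces the simple sections of a nondegenerate L to be classical. We then construct R directly, avoiding Zelmanov's theorem on finite gradings, which is the source of the restriction p > 7 in [H]. Unlike Hennig's proof, ours uses the classification of finite-dimensional simple modular Lie algebras. The use of idempotents in the Jordan algebra L_x follows [H].

## 2. Results used

Throughout, k is a field of characteristic p ≥ 5 and F is its algebraic closure. A subscript F denotes extension of scalars. We write X, Y, Z, E for ad x, ad y, ad z, ad e. A Jordan element e is *regular* if 0 ≠ e ∈ im E².

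**(Q1)** [K], [FGG]. If X^{p−1} = 0 for some x ≠ 0, then there is a nonzero Jordan element. If x is Jordan, then z = X²y is Jordan and Z² = X²Y²X². The space L_x = L/ker X² is a Jordan algebra under the product induced by ½[[a,x],b], and its operator U_y is induced by ¼Y²X².

It follows that L_x is nondegenerate if L is, and locally finite if L is. If y represents a nonzero idempotent of L_x, then X²y is regular.

**(Q2)** Zelmanov [Z1]; see also [Z2]. A nonzero nondegenerate Jordan PI algebra is not nil. Here PI means that it satisfies an identity which is nonzero in the free special Jordan algebra.

**(Q3)** Over F, the radical of a finite-dimensional Jordan algebra has a complementary subalgebra [J]. The radical of a finite-dimensional associative algebra with involution has a ∗-invariant complementary subalgebra [T].

**(Q4)** Block [B]. A nonabelian finite-dimensional Lie algebra over F with no proper nonzero ideal invariant under all derivations is the tensor product of a simple Lie algebra and a truncated polynomial algebra. In particular, it has a simple quotient with nilpotent kernel.

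**(Q5)** Baranov–Strade [BaS]. An infinite-dimensional simple Lie algebra over F that is *finitary*, meaning that it has a faithful representation by finite-rank operators, is isomorphic to [K(R),K(R)] for one of the following algebras of finite-rank operators:

* R = V⊗V with the adjoint involution, where V has a nondegenerate symmetric or alternating form;
* R = (V⊗Π) ⊕ (V⊗Π)^{op} with the exchange involution, where Π is a total subspace of the dual of V.

**(Q6)** The Block–Wilson–Strade–Premet classification [PS2]. A finite-dimensional simple Lie algebra over F is classical, of Cartan type, or Melikian. The classical ones, which include the exceptional types, are nondegenerate. We use the following descriptions of the others ([S], [PS1, §3]).

*Cartan type.* Let O = O(m;**n**) be the divided power algebra. It contains O(m;**1**) = F[t₁,…,t_m]/(t₁^p,…,t_m^p), and the elements of its maximal ideal satisfy f^p = 0. Let W = W(m;**n**) = ⊕O∂_j, graded so that fields with coefficients of degree d+1 have degree d. The *leading term* of an element is its lowest homogeneous component. For S ⊆ W, the leading terms span gr S.

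A simple algebra of Cartan type can be realised as a subalgebra S of some W so that one of the following holds:

* S = W(m;**n**) or S = K(m;**n**)^{(1)};
* gr S contains S(m;**n**)^{(1)} or H(m;**n**)^{(2)}.

In all cases gr S contains every ∂_j. If m = 1 then S = W(1;n). If m ≥ 2, then after numbering the variables suitably we have:

> (†) For each homogeneous f ∈ O(m;**1**) of degree d, with 4 ≤ d ≤ p, there is y ∈ gr_{d−2}S with y(t₁) = ∂₂f and y(t₂) = −∂₁f.

In types W and S take y = (∂₂f)∂₁ − (∂₁f)∂₂. In types H and K let t₁, t₂ be a conjugate pair, and take the component of degree d−2 of the Hamiltonian or contact field of ±f.

*Melikian algebras.* Here p = 5 and S = W ⊕ O ⊕ W̃, where m = 2 and W̃ is a copy of W. For D, D′ ∈ W and f, g ∈ O,

* [D, D̃′] = [D,D′]~ + 2 div(D) D̃′, and [D,f] = D(f) − 2 div(D) f;
* [f, D̃] = fD, and [f₁∂̃₁+f₂∂̃₂, g₁∂̃₁+g₂∂̃₂] = f₁g₂ − f₂g₁;
* [f,g] = 2(f D̃_g − g D̃_f), where D̃_f = (∂₁f)∂̃₂ − (∂₂f)∂̃₁.

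The algebra is graded. The elements ∂_j, 1, ∂̃_j have degrees −3, −2, −1, and multiplication by t_j raises degree by 3. The components of degree at most 3 lie in the subalgebra with **n** = **1**, on which SL₂(F) acts by automorphisms.

We also use the density theorem, the theorems of Kaplansky and Amitsur–Levitzki, and two elementary facts.

**(E1)** In a Lie algebra graded by an abelian group, the subalgebra generated by the components of nonzero degree is an ideal.

**(E2)** Let D be a derivation of a commutative algebra, and let a, b, c be elements of an ideal I with abc = 0. Then D(a)D(b)D(c) ∈ I. To see this, expand D³(abc) and divide by 6.

## 3. Jordan elements in nonclassical simple algebras

In this section S is a finite-dimensional nonclassical simple Lie algebra over F.

**Lemma 1.** Let S ⊆ W be of Cartan type, and let x = Σx^j∂_j be a Jordan element of S. Then the ideal I = (x¹,…,x^m) of O satisfies I³ = 0.

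*Proof.* Let N be the space of symmetric tensors in S^{⊗3} killed by the map a⊗b⊗c ↦ (ad a)(ad b)(ad c) ∈ End S. It is an S-submodule containing x⊗x⊗x. Consider the S-equivariant map

τ: S^{⊗3} → W⊗_O W⊗_O W,  τ(ζ) = Σ ζ^{ijl} ∂_i⊗∂_j⊗∂_l.

Every cubic form g equals y(t₁) for some y ∈ gr₂S. This follows from (†), and is clear if m = 1. Apply the operator of ζ ∈ N to an element with leading term y and take constant terms. We get

Σ ζ^{ijl}(0) ∂_i∂_j∂_l g = 0.

Since ζ is symmetric and p > 3, all ζ^{ijl}(0) vanish.

So τ(N) is an S-submodule whose elements have no constant term. Suppose it is nonzero, and take an element whose leading term has least degree. Some ∂_j does not kill that leading term. Acting by an element of S with leading term ∂_j lowers the degree, a contradiction. Hence τ(x⊗x⊗x) = 0, that is, x^i x^j x^l = 0. ∎

**Proposition 2.** There is a nonzero Lie polynomial g(u,v) over 𝔽_p, depending only on p, such that

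g([a,x],[b,x]) = 0

for every nonclassical S, every Jordan element x ∈ S and all a, b ∈ S.

*Proof.* Let S be of Cartan type, let I be as in Lemma 1, and put Q = I + O·a(I) + O·b(I). A product of five generators of Q contains a factor from I, or three from a(I), or three from b(I). By (E2), Q⁵ ⊆ I. So Q^q = 0 with q = 15. Both [a,x] and [b,x] lie in the subalgebra QW = ΣQ∂_j. We show that QW satisfies a fixed multilinear identity.

Apply derivations D₁,…,D_q to a product c₁⋯c_q = 0 of elements of Q. Every term with an undifferentiated factor lies in Q. Hence, summing over permutations σ,

Σ_σ ∏_s D_s(c_{σ(s)}) ≡ 0 (mod Q).  (1)

Now take u_s = c_sD_s for 1 ≤ s ≤ n, with c_s ∈ Q and D_s ∈ W, and take c₀ ∈ Q. Then

u_{σ(n)}⋯u_{σ(1)}(c₀) ≡ c_j ∏_{s=1}^n D_s(c_{β(s)}) (mod Q²),

where j = σ(n) and β is a bijection {1,…,n} → {0,…,n}∖{j} determined by σ.

If β has a decreasing subsequence of length q, then (1) rewrites this expression in terms of lexicographically smaller bijections. By Dilworth's theorem, at most (q−1)^{2n} bijections have no such subsequence. (This is the count in Latyshev's proof of Regev's codimension theorem.) So all n! words are combinations of at most n(q−1)^{2n} expressions, with integer coefficients independent of the data.

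The multilinear Lie polynomials of degree n form a space of dimension (n−1)!. For a large fixed n there is therefore a nonzero one, g₀, all of whose values on QW map Q into Q². These values are derivations that also map O into Q. So they map Q^j into Q^{j+1} for all j ≥ 0. A commutator g₁ of q copies of g₀ in disjoint variables then vanishes on QW.

Next let S be Melikian, and identify it with O⁵. Each coordinate of a bracket is a fixed 𝔽_p-combination of products of two coordinates, involving at most one derivative. Hence multilinear Lie monomials of degree n are fixed combinations of at most 5^{n+1}·8^n expressions. Indeed, one chooses the output coordinate, the n input coordinates, and a multi-index in ℕ^{2n} of total degree less than n. Comparison with (n−1)! gives a multilinear identity g₂ of all Melikian algebras.

Form [g₁,g₂] in disjoint variables. Substitute for these variables distinct elements (ad u)^j v, which freely generate a free Lie algebra. The result is the required g. ∎

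**Lemma 3.** The elements x ∈ S with X^{p−1} = 0 lie in the proper subalgebra of elements having no component of negative degree.

*Proof.* The leading term x′ of such an x satisfies (ad x′)^{p−1} = 0 on gr S. Suppose x′ has negative degree.

In Cartan type, x′ is a constant field ∂_v. If m = 1, then (ad x′)^{p−1} does not kill t^{p−1}∂. If m ≥ 2, choose j ∈ {1,2} with ∂_j independent of ∂_v. Choose linear forms ℓ, ℓ′ dual to ∂_v, ∂_j, and put f = ℓ^{p−1}ℓ′. Then ∂_v^{p−1}∂_j f ≠ 0, so the field given by (†) is not killed.

In the Melikian case, up to scalars and SL₂, x′ is ∂₁, 1 or ∂̃₁. The multiplication table gives

(ad ∂₁)⁴(t₁⁴∂₁) = 24∂₁,  (ad 1)⁴(t₁²∂̃₁) = 8∂₂,  (ad ∂̃₁)⁴(t₁²∂₂) = 2∂̃₁.

All three are nonzero. ∎

**Lemma 4.** If S has a regular Jordan element e, then S = W(1;n), and the leading term of e is a multiple of t²∂.

*Proof.* Write e = E²y, and let e′ be the leading term of e, of degree d. It is a Jordan element of gr S.

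*Cartan type.* The equation e = E²y gives d ≥ 2d−1, so d ≤ 1. By Lemma 1, every linear combination of the coefficients of e′ has cube zero in O(m;**1**). Nonzero constants and linear forms have nonzero cubes. So do quadratic forms of rank at least 2, since in suitable coordinates they are t₁t₂ + q(t₃,…,t_m).

Hence d = 1, and the coefficients span a space of quadratic forms of rank at most 1. Such a space is one-dimensional, so e′ = ℓ²∂_v with ℓ linear. This settles m = 1.

Since d = 1, we have e′ = (ad e′)²y′ for a constant field y′. The right side vanishes if ℓ(v) = 0, so ℓ(v) ≠ 0. Suppose m ≥ 2, and choose 0 ≠ ℓ′ ∈ Ft₁+Ft₂ with ℓ′(v) = 0. By (†), some z ∈ gr₂S has z(ℓ′) = ℓℓ′². As e′(ℓ′) = 0,

((ad e′)³z)(ℓ′) = e′³(ℓℓ′²) = 6ℓ(v)³ ℓ⁴ℓ′² ≠ 0,

a contradiction.

*Melikian type.* Here d ≥ 2d−3, so 0 ≤ d ≤ 3 by Lemma 3.

* If d = 0, then e′ is a linear Jordan field in W(2;**1**), contrary to Lemma 1.
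* If d = 3, then e′ is a regular Jordan element of W(2;**1**), which was just excluded.
* If d = 1, we may take e′ = t₁. But (ad t₁)³(t₂∂̃₁) = −2t₁²∂̃₁ ≠ 0.
* If d = 2, then e′ = D̃ with D linear. Choose j with ℓ = D(t_j) ≠ 0. Every f ∈ ℓO lies in [D̃,W̃], so 0 = (ad D̃)²f = (D(f) + 2f div D)D̃. Comparing f = ℓt_j with f = ℓ gives ℓ²D̃ = 0. Hence ℓ³ = 0, which is false. ∎

The exception does occur for p = 5; compare [CIR].

## 4. Simple sections

In Sections 4 and 6, L is an infinite-dimensional, central simple, locally finite Lie algebra over k. Then L_F has the same properties over F. We approximate L_F by simple sections, as in Bahturin–Strade [BS].

First, L_F contains a nonzero finite-dimensional perfect subalgebra P. Indeed, take c = [a,b] ≠ 0. By simplicity there is a finite-dimensional subalgebra in which the ideal P generated by c contains a and b. Then [P,P] is an ideal containing c, so [P,P] = P.

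Let i range over the finite-dimensional subalgebras of L_F containing P. For each i, choose a finite-dimensional subalgebra H in which the ideal G_i generated by P contains i. Then G_i is perfect. Apply (Q4) to the quotient of G_i by an ideal of H maximal among those properly contained in G_i. We obtain an epimorphism π_i: G_i → S_i onto a simple algebra. Since P is perfect and generates G_i as an ideal of H, we have π_i(P) ≠ 0.

Fix an ultrafilter on the indices containing every set {i : i ⊇ i₀}. "Almost all" refers to this ultrafilter. For y ∈ L_F, the element y_i = π_i(y) is defined for almost all i. The resulting homomorphism from L_F to the ultraproduct of the S_i is nonzero on P, so it is injective. Operator relations such as X³ = 0 pass from L_F to almost all S_i.

For every n, almost all S_i have dimension at least n. To see this, take independent y¹,…,yⁿ ∈ L_F. By density there are operators w_r in the multiplication algebra with w_r(y^s) = δ_{rs}y¹. These relations hold in almost all S_i and force the images of the y^s to be independent.

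**Proposition 5.** If L is nondegenerate and has a Jordan element x ≠ 0, then almost all S_i are classical.

*Proof.* Suppose that almost all are nonclassical. By Proposition 2, g([a,x],[b,x]) = 0 for all a, b ∈ L. So L_x satisfies the identity g(2T_a,2T_b)c = 0, where T_a is Jordan multiplication by a. This identity is nonzero in the free special Jordan algebra, because its associative monomials ending in c add up to g(a,b)c.

By (Q1) and (Q2), L_x is not nil. Being locally finite, it has a nonzero idempotent. Thus L has a regular Jordan element e. By Lemma 4, for almost all i we have S_i = W(1;n_i), and e_i has leading term proportional to t²∂. We now construct a sandwich in L.

In W(1;n), the standard polynomial s₃(ad f₁∂, ad f₂∂, ad f₃∂) is multiplication by −2 Wr(f₁,f₂,f₃), where Wr is the Wronskian. Indeed, its value on f₄∂ is alternating in f₁, f₂, f₃ and involves three derivatives in total. So it is a fixed multiple of Wr(f₁,f₂,f₃)f₄∂, and the constant is found from 1, t, t².

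For y, z ∈ L put α = s₃(E, ad[e,y], ad[e,z]). The coefficients of e_i, [e_i,∂] and [e_i,t³∂] have leading terms proportional to t², t and t⁴, whose Wronskian is ±6t⁴ ≠ 0. So this bilinear expression in y, z does not vanish identically on S_i. We can therefore choose y, z ∈ L with α ≠ 0.

On almost all S_i, α is multiplication by an element of the maximal ideal, because the coefficients of e_i, [e_i,y_i] and [e_i,z_i] lie in that ideal. Hence α^p = 0 on L. Take j maximal with α^j ≠ 0, and take 0 ≠ c ∈ α^jL. Since α^{2j} = 0, for almost all i we have c_i = f∂ with f² = 0.

Differentiating f² = 0 gives, in turn, ff′ = 0, ff″ = −f′², f′³ = 0 and f′²f″ = 0. Consequently

(ad f∂)²(φ∂) = ψ∂, where ψ = 2f′²φ.

Here ψ² = ψ′² = 0, so the same formula shows that ψ∂ is a sandwich. Thus every element of (ad c)²L is a sandwich of L. Either one of them is nonzero or c is a sandwich. Both contradict nondegeneracy. ∎

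## 5. A recognition lemma

If x is an element of an associative algebra R, then xRx is an associative algebra under (xax)⋄(xbx) = xaxbx. Let Sym_n(F) be the Jordan algebra of symmetric n×n matrices.

Part (a) below is a variant of a lemma in [H]. Part (b) is a Peirce decomposition argument of the kind used for Lie algebras graded by root systems.

**Lemma 6.** Let R be an F-algebra with involution, generated by a perfect locally finite Lie subalgebra M ⊆ K = K(R) such that M/(M∩Z(R)) is simple. Let x ∈ M satisfy x² = 0. Suppose that xMx contains a Jordan subalgebra J ≅ Sym_n(F) of (xRx,⋄), with n ≥ 1.

(a) R is locally finite, and there are e ∈ xMx and y ∈ M such that h = [e,y] ∈ M is noncentral and h³ = h.

(b) If n = 3, then M = [K,K].

*Proof.* Since M is perfect, every proper ideal of M lies in Z(R). So any noncentral element of M generates R as an ideal. Also xMx = X²M ⊆ M.

(a) Let e = xyx, with y ∈ M, be the identity of J. Then e⋄a = a⋄e = a for a ∈ J. Hence

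ab = 0 and ayb = a⋄e⋄b = a⋄b for a, b ∈ J.

In particular ey and ye are idempotents with (ye)(ey) = 0. It follows that h = ey − ye satisfies h³ = h. For a ∈ J we have ha = a and ah = −a, so h and e are noncentral.

The elements u = (h²+h)/2 and u∗ = (h²−h)/2 are orthogonal idempotents. Their Peirce decomposition is a ℤ-grading of R with degrees −2,…,2. As p ≥ 5, its components are the eigenspaces of ad h, so M is graded. By (E1), M is generated by homogeneous elements of nonzero degree. Each of these has cube zero in R.

Let G be the Lie algebra generated by finitely many such elements a_s, and let B be the unital associative algebra they generate. Then G is finite-dimensional, and is spanned by the a_s and the spaces [G,a_s]. Filter B by the powers of G. The algebra gr B is commutative, it is generated by the image of G, and G acts on it by derivations. The images of the a_s have cube zero, so by (E2) the images of elements of [G,a_s] are nilpotent. Thus gr B and B are finite-dimensional. This proves (a).

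(b) *Step 1: idempotents.* The component f = u∗yu of y of degree −2 lies in M. Since J ⊆ uRu∗, we have afb = a⋄b for a, b ∈ J. So φ(a) = af defines a Jordan homomorphism J → uRu, and

φ(a) − φ(a)∗ = [a,f] ∈ M.

Let e₁, e₂, e₃ be the diagonal idempotents of J. Put u_j = φ(e_j) and u_{−j} = u_j∗. These are six orthogonal idempotents. Let u₀ be their complement in the unital hull. For i, j ∈ {0,±1,±2,±3} put

R_{ij} = u_iRu_j,  P_{ij} = u_iMu_j.

Write ã = a − a∗, and note that R_{ij}∗ = R_{−j,−i}.

The off-diagonal symmetric matrix unit in positions j, m maps under φ to an element w ∈ R_{jm}+R_{mj} with w² = u_j+u_m and w̃ ∈ M. Using also ∗, we obtain

u_j ∈ P_{jm}P_{mj} for distinct nonzero j, m of the same sign.  (2)

For j > 0, the element h_j = u_j − u_{−j} lies in M. It is noncentral since [h_j,e_j] = 2e_j. Also u_{−j} = f u_j e_j. Hence u_j generates R as an ideal, and so does u_{−j}. Therefore

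R_{il} = R_{ij}R_{jl} whenever j ≠ 0.  (3)

Under ad h₁, ad h₂, ad h₃, the space R_{ij} has weight ε_i − ε_j, where ε_{−i} = −ε_i and ε₀ = 0. Distinct weights remain distinct modulo p. For i ≠ j, the weight space of weight ε_i − ε_j is R_{ij} + R_{−j,−i}. As M is the sum of its weight spaces, P̃_{ij} ⊆ M for i ≠ j. By (E1), M is generated by weight vectors of nonzero weight. So R is generated by the P_{ij} with i ≠ j.

*Step 2: R_{ij} = P_{ij} if |i| ≠ |j|.* We first note that

P_{li}P_{ij} ⊆ P_{lj} if l ≠ i and |j| ∉ {|l|,|i|}.  (4)

Indeed, let a ∈ P_{li} be the (l,i)-component of a weight vector z ∈ M, and let b ∈ P_{ij}. Then zu_j = 0 and b̃u_j = b, so u_l[z,b̃]u_j = ab.

By applying ∗ we may assume j ≠ 0. Define

N_i = P_{ij} if |i| ≠ |j|,  N_i = Σ_{|r|≠|j|} P_{ir}P_{rj} if |i| = |j|.

We claim that P_{li}N_i ⊆ N_l for l ≠ i. If |i| ≠ |j|, this follows from (4) or from the definition of N_l. Let |i| = |j|, and consider P_{li}P_{ir}P_{rj} with |r| ≠ |j|.

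* If |l| ≠ |r|, then P_{li}P_{ir} ⊆ P_{lr} by (4), and the case already treated applies.
* If |l| = |r|, choose m ≠ 0 of the same sign as j with |m| ∉ {|j|,|r|}. By (2) and (4), P_{ir}P_{rj} ⊆ P_{ir}P_{rj}P_{jm}P_{mj} ⊆ P_{im}P_{mj}. Now the preceding item applies with m in place of r.

So ΣN_i is a left ideal. It contains u_j by (2), and hence R_{ij} ⊆ N_i. This proves Step 2.

*Step 3.* We now know that R̃_{ij} ⊆ M for |i| ≠ |j|. Let j ≠ 0, |i| ≠ |j| and l = ±i. For a ∈ R_{ij} and b ∈ R_{jl} we have ab∗ = a∗b = 0, so

(ab)~ − (ba)~ = [ã,b̃] ∈ M.

If l = −i ≠ 0, then ba = 0, and (3) gives R̃_{i,−i} ⊆ M. Thus M contains, and is generated by, all weight spaces of K of nonzero weight. By (E1), M is an ideal of K.

If l = i, we get R̃_{ii} ⊆ M + R̃_{jj}. Since R̃_{−j,−j} = R̃_{jj}, it follows that

K = M + R̃₁₁ = M + R̃₂₂.

The spaces R̃₁₁ and R̃₂₂ commute. So [K,K] ⊆ M = [M,M] ⊆ [K,K]. ∎

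## 6. Classical sections give associative type

Identify so(V) with Λ²V by (a∧c)v = (c,v)a − (a,v)c, and identify sp(V) with S²V. Call a∧c ≠ 0 a *Clifford element* if (a,a) = (a,c) = 0 ≠ (c,c). The next lemma is standard; we include the proof to cover p = 5.

**Lemma 7.** Let 5 ≤ dim_F V < ∞. A Jordan element x of psl(V), sp(V) or so(V) is represented by an operator of square zero, or is a Clifford element of so(V).

If x = a∧c ≠ 0 with (a,a) = (a,c) = 0, then X²so(V) = a∧a^⊥ when (c,c) ≠ 0. When (c,c) = 0, we have x² = 0 and X²so(V) ⊆ Fx.

*Proof.* Since X is nilpotent, the semisimple part of x is scalar. So we may take x nilpotent.

In psl(V), suppose x²v ≠ 0. Let y = v⊗φ with φ(v) = 0. The operator x³y − 3x²yx + 3xyx² − yx³ is scalar and has rank at most 4, so it is zero. The nonzero vectors x^jv are independent, so φx = 0. As φ was arbitrary, xV ⊆ Fv, which is absurd.

In S²V, the equation X³(v·v) = 2x³v·v + 6x²v·xv = 0 gives x²v = 0.

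In Λ²V, suppose x² ≠ 0. Let v generate a largest Jordan block, and let U be an x-stable complement. For w ∈ U, the equation X³(v∧w) = 0 gives xw = 0. If x³v ≠ 0, then, as dim V ≥ 5, there is w ∈ ker x independent of x³v, and X³(v∧w) ≠ 0. So x has a single nontrivial block, of size 3. It is a Clifford element, with a spanning x²V.

For the last assertions, put w′ = (a,v)w − (a,w)v, which ranges over a^⊥. Direct calculation gives

x²v = −(c,c)(a,v)a and X²(v∧w) = a∧(2(c,w′)c − (c,c)w′). ∎

**Lemma 8.** If L_F is finitary, then L is of associative type.

*Proof.* Write L_F = [K(R′),K(R′)] with R′ as in (Q5). Then L_F generates R′, as one sees on finite-dimensional matrix subalgebras. Let U be the augmentation ideal of the universal enveloping algebra of L, with the involution that is −1 on L. There is a ∗-epimorphism ρ: U_F → R′.

An element w ∈ U_F acts on L_F by

z ↦ rz + zr∗ + Σ a_s z b_s, with r = ρ(w) and a_s, b_s ∈ R′.

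The last sum is an operator of finite rank. We check that z ↦ rz + zr∗ has infinite rank if r ≠ 0.

In the orthogonal and symplectic cases, fix v with rv ≠ 0. The map sends v·v′ to rv·v′ (exterior or symmetric product) for all v′ in the infinite-dimensional space ker r.

In the linear case, r = (r₁,r₂) and the map is z ↦ r₁z + zr₂. By symmetry assume r₁v ≠ 0. The map sends v⊗φ to r₁v⊗φ for all φ ∈ Π with φ(v) = 0 and φr₂ = 0. These φ form an infinite-dimensional space.

Hence ker ρ consists exactly of the elements acting on L_F with finite rank. Expanding in a k-basis of F shows that ker ρ = I_F, where I consists of the elements of U acting on L with finite rank.

Put R = U/I. Then R_F ≅ R′, so R is ∗-simple and locally finite, and Z(R) = 0. The map L → [K(R),K(R)] is an isomorphism, because it becomes one over F. ∎

**Proposition 9.** If almost all S_i are classical and L has a Jordan element x ≠ 0, then L is of associative type.

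*Proof.* Since the dimensions tend to infinity, almost all S_i belong to one of the series so(V_i), sp(V_i), psl(V_i), with dim V_i → ∞. In the first two cases let A_i = End V_i, with the adjoint involution. In the third let A_i = End V_i ⊕ (End V_i)^{op}, with the exchange involution, so that K(A_i) = gl(V_i). Ranks of skew elements are taken on V_i.

Let A be the ultraproduct of the A_i, and let C be that of the spaces K(A_i)∩Z(A_i). Then C is central and has no nonzero nilpotent elements, and L ⊆ L_F ⊆ K(A)/C.

Let M be the derived algebra of the preimage of L in K(A). It is a perfect central extension of L, and hence is locally finite. Let R₀ be the associative k-algebra generated by M. Then M∩Z(R₀) = M∩C, and this contains every proper ideal of M. Any element of M∖C generates R₀ as an ideal, and R₀² = R₀. By Zorn's lemma, R₀ has a simple quotient and a ∗-simple quotient.

*Step 1: an element of square zero.* Suppose first that almost no x_i is a Clifford element. By Lemma 7, x has a preimage ν ∈ K(A) with ν² = 0. The S_i are nondegenerate, so [ν,[ν,y]] = −2νyν is nonzero for some y ∈ M. This element lies in M and has square zero.

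Suppose instead that x_i = a_i∧c_i is a Clifford element for almost all i. Then C = 0. Fix one such index j. By Lemma 7 there is z ∈ X²G_j whose image z_j is nonzero and has square zero. By (Q1), Z²G_j ⊆ X²G_j and ker X² ⊆ ker Z². The first inclusion is strict, since it is strict in S_j. By dimension, there is y ∈ G_j with Z²y = 0 ≠ X²y.

These relations persist in almost all S_i. So (ad z_i)² has smaller rank than (ad x_i)², while z_i ∈ a_i∧a_i^⊥. By Lemma 7, z_i has square zero and rank 2.

Changing notation, we are in one of two cases.

* (I) There is x ∈ M with x² = 0 and rank x_i ≥ 6 for almost all i.
* (II) After replacing k by F and L by L_F, there is 0 ≠ x ∈ M with x² = 0 and rank x_i ≤ 5 for almost all i.

*Step 2: the Jordan algebra.* Write x also for its image in L. The map y ↦ xyx induces an isomorphism from L_x onto xMx with the symmetrised ⋄-product. It is injective and well defined because X²y = −2xyx has square zero, and so lies in C only if it vanishes.

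The finite-dimensional subalgebra (G_i)_x of (L_x)_F maps onto (S_i)_{x_i} ≅ x_iK(A_i)x_i. Let r = rank x_i. In the linear, symplectic and orthogonal cases this last Jordan algebra is, respectively, M_r(F)⁺, Sym_r(F), or the algebra of symmetric elements of M_r(F) under a symplectic involution. It always contains Sym₁(F), and it contains Sym₃(F) if r ≥ 6.

By (Q3), (xMx)_F contains Sym₃(F) in case (I), and Sym₁(F) in case (II).

*Step 3: case (I).* Apply Lemma 6 to M_F ⊆ R₀⊗_kF. It follows that R₀ is locally finite and M = [K(R₀),K(R₀)].

Let R be a ∗-simple quotient of R₀. The image M̄ of M is nonzero and equals [K(R),K(R)]. Since M̄ is perfect, M̄∩Z(R) is a proper ideal of M̄. It contains the image of M∩C, the unique maximal ideal of M. Hence M̄/(M̄∩Z(R)) ≅ L.

*Step 4: case (II).* By Lemma 8 it suffices to show that L_F is finitary, so we work over F. By Lemma 6(a), R₀ is locally finite, and there is h ∈ M∖C with h³ = h and rank h_i ≤ 10 for almost all i. Thus h²R₀h² satisfies the standard identity s₂₀.

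Let R be a simple quotient of R₀, and let ε ≠ 0 be the image of h². The algebra εRε is simple, unital, PI and algebraic over F. By Kaplansky's theorem it is finite-dimensional. Hence R = RεR acts faithfully on Rε by finite-rank operators.

The kernel of M → R lies in C, so R is infinite-dimensional. Therefore Rε is infinite-dimensional and R has no identity. A simple ring without identity has zero centre, so the kernel is exactly M∩C. Thus L_F embeds in R and is finitary. ∎

## 7. Proofs of the theorems

**Lemma 10.** Let L be simple, of associative type, and infinite-dimensional over its centroid. Then L is nondegenerate. If k = F, it has a nonzero Jordan element.

*Proof.* Write L = [K,K]/([K,K]∩Z(R)). The algebra R is simple or is the sum of two opposite simple algebras. A simple algebra is not locally nilpotent, so R contains an idempotent ε ≠ 0, and its simple summands are primitive. If R satisfied s₈, Kaplansky's theorem would make L finite-dimensional over its centroid. So s₈ has a nonzero value s on R.

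Let c ∈ [K,K] be noncentral, say [c,r] ≠ 0. Choose a finite-dimensional ∗-subalgebra B containing r such that:

* c ∈ [K(B),K(B)], and s is a value of s₈ on B;
* ε lies in the ∗-ideal of B generated by s, and in that generated by [c,r].

Take a ∗-simple quotient B̄ of B_F in which ε survives. Then s and [c,r] survive. So B̄ is M_n(F) or M_n(F)⊕M_n(F)^{op} with n ≥ 5, and c has nonzero image in the corresponding algebra so_n, sp_n or psl_n. If c represented a sandwich of L, this image would be a sandwich, which is impossible.

If k = F, then B contains a ∗-subalgebra isomorphic to B̄, by (Q3). So [K,K] contains a noncentral element of square zero. It represents a nonzero Jordan element. ∎

**Proof of Theorem A.** Necessity of nondegeneracy is Lemma 10.

For sufficiency, we first show that the centroid Γ of L is algebraic over k. Take a ≠ 0 and an element w of the non-unital multiplication algebra with w(a) = a. For γ ∈ Γ, the operator γw also lies in that algebra. So all the elements γⁿa = (γw)ⁿa lie in one finite-dimensional subalgebra. As Γ is a field, γ is algebraic.

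Consequently, locally finite Γ-algebras are locally finite over k. We may therefore replace k by Γ and assume L central. By (Q1), L has a nonzero Jordan element. Propositions 5 and 9 complete the proof. ∎

**Proof of Theorem B.** The centroid is F, by the argument just given. By Theorem A and Lemma 10, condition 1 is equivalent to associative type.

If R = R′⊕R′^{op}, the associated Lie algebra is [R′,R′]/([R′,R′]∩Z(R′)). If R is simple, then Z(R) is 0 or F, so K(R)∩Z(R) = 0. Hence associative type is equivalent to condition 2. ∎

**Proof of Theorem C.** The operator ad a is locally finite, so L is graded by its generalised eigenspaces L_λ. Let x ∈ L_λ with λ ≠ 0. For any μ, the p scalars μ, μ+λ, …, μ+(p−1)λ are distinct, so one of them is not an eigenvalue. Thus X^{p−1} = 0, and L has a nonzero Jordan element by (Q1).

For almost all i, the operator ad a_i on S_i also has a nonzero eigenvalue and fewer than p eigenvalues. By (E1), S_i is generated by elements with X^{p−1} = 0. So it is classical by Lemma 3, and Proposition 9 applies. ∎

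## 8. Sharpness

**Nondegeneracy cannot be dropped, and Theorem C fails with p eigenvalues.** The algebra L = ⋃_m W(m;**1**) over F is simple and locally finite. The element c = t₁^{p−1}∂₂ is a sandwich, since (ad c)²L ⊆ t₁^{2p−4}L = 0. By Lemma 10, L is not of associative type. Yet ad(t₁∂₁) is diagonalisable with exactly p eigenvalues.

**The exponent p−1 cannot be replaced by p.** Put V₁ = F² and V_{n+1} = V_n⊗V_n. Embed sl(V_n) in sl(V_{n+1}) by x ↦ x⊗1 + 1⊗x. The union L is simple, locally finite and nondegenerate. The embeddings preserve the relation x^p = 0, so X^p = 0 for some x ≠ 0.

By Lemma 7, a nonzero Jordan element of L would have square zero on V_n for all large n. But x² = 0 gives (x⊗1+1⊗x)² = 2x⊗x ≠ 0. So L has no nonzero Jordan element, and is not of associative type. In particular, Premet's removal of the ad-nilpotence hypothesis does not extend to locally finite algebras.

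**Theorem B fails for p = 2 and p = 3.** There X^{p−1} = 0 makes x a sandwich, so condition 1 never holds. But the finitary algebra sl_∞(F) satisfies condition 2.
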